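\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\EX}{\mathbf E}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\eps}{\varepsilon}

\title{Reconstructing Graphs and Regular Matroids\\ with a Linear Number of Counting Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hidden graph has $n$ labelled edges. A query selects some of the edges and returns the number of connected components that they form. We show that $\Theta(n)$ queries are necessary and, in expectation, sufficient to recover all the cycles of the graph. More generally, every regular matroid can be learned with $O(n)$ rank queries. Both statements follow from one theorem: in a wide range of minor-closed classes of binary matroids, \emph{every} subfamily $\cF$ can be learned with $O(n+\log|\cF|/\log n)$ rank queries. The theorem fails for the class of all binary matroids. Under the Geelen--Gerards--Whittle structure hypothesis, that is the only minor-closed binary class for which it fails. We also prove an analogous bound for component counts of induced subgraphs, for every family of graphs of degree at most $n^{1/2-\eps}$.
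\end{abstract}

\section{Introduction}

A query that returns a count can reveal about $\log n$ bits, so identifying a member of a family $\cF$ takes $\Omega(\log|\cF|/\log n)$ such queries. A basic question in combinatorial search is when this bound can be met. It is met in coin weighing \cite{ER63} and in graph reconstruction from edge counts \cite{CK10}, where the answers are linear in the hidden object.

The number of connected components is not linear, and two recent results show that it can still be used at the optimal rate. Black, Mazumdar, Saha and Xu \cite{BMSX25} reconstruct $n$-vertex, $m$-edge graphs with $\Theta(m\log n/\log m)$ component counts of induced subgraphs ($\CC$-queries). Chakrabarty and Liao \cite{CL24} learn a partition of $n$ items with $O(n)$ queries, each of which counts the parts met by a set. Each result concerns one particular family. We look for theorems that hold for all families at once.

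\paragraph{Counting components on a set of edges.}
Our main model lets a query choose edges. The hidden multigraph $(V,E)$ has $n$ labelled edges, and a query $S\subseteq E$ returns the number of components of $(V,S)$. This number is $|V|-r(S)$, where $r$ is the rank function of the cycle matroid. So the model is that of learning a graphic matroid from rank queries. The cycle matroid is all that can be learned. By Whitney's theorem, it determines a simple $3$-connected graph up to the names of its vertices. The partition problem of \cite{CL24} is the case of a forest with parallel edges.

\subsection{Results}

Recall that regular matroids are those represented by totally unimodular matrices. They include all graphic and cographic matroids.

\begin{theorem}[Linear query complexity]\label{thm:regular}
A zero-error algorithm learns every $n$-element regular matroid with $O(n)$ rank queries in expectation. Any algorithm needs $\Omega(n)$ queries, even for graphic matroids.
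\end{theorem}

The standard method reads the fundamental circuits of a basis entry by entry and takes $O(n^2)$ queries. Independence queries cannot match Theorem~\ref{thm:regular}, since partitions already need $\Omega(n\log n)$ of them. To our knowledge, a linear bound was previously known only for partition matroids \cite{CL24}.

The general theorem applies to the following classes. Write $x_e$ for the vector representing an element $e$ of a binary matroid.

\begin{definition}
A \emph{dictionary} for a binary matroid is a set $V$ of vectors such that every $x_e$ is a sum of at most two members of $V$. A class of binary matroids is \emph{graph-like} if it is closed under isomorphism, minors and duality, and there is an integer $\kappa\ge1$ such that every member of rank $r$ has a dictionary of size at most $\kappa r$.
\end{definition}

\begin{theorem}[Adaptive algorithm]\label{thm:main}
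Fix a graph-like class $\cM$. For every family $\cF\subseteq\cM$ on a common $n$-element ground set, a zero-error algorithm learns any $M\in\cF$ with
\[O\Big(n+\frac{\log|\cF|}{\log n}\Big)\]
rank queries in expectation. The constant depends only on $\cM$.
\end{theorem}

The second term is necessary for every $\cF$, and the first is necessary in general (Section~\ref{sec:lower}). In Section~\ref{sec:classes} we show that the regular matroids are graph-like. So are the binary matroids with neither $M(K_t)$ nor its dual as a minor, for each $t$. We also show that \emph{every} proper minor-closed class of binary matroids lies in a graph-like class, provided the structure hypothesis of Geelen, Gerards and Whittle \cite{GGW15} holds in the corrected form of \cite{GvZ17}. This is the only conditional statement in the paper. For the class of all binary matroids, the bound of Theorem~\ref{thm:main} is false.

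Seymour \cite{Sey81} showed that polynomially many oracle calls decide whether a matroid is graphic. We obtain a linear number.

\begin{corollary}[Recognition]\label{cor:recognize}
Given a rank oracle for an arbitrary $n$-element matroid, $O(n)$ queries suffice to decide whether it is graphic, with one-sided error at most $1/3$.
\end{corollary}

Chakrabarty and Liao ask whether matroid intersection can be solved with $O(n)$ rank queries. Theorem~\ref{thm:regular} gives a positive answer for regular matroids, and for intersections of any fixed number of them.

Our last result is in the model of \cite{BMSX25}, where queries select vertices.

\begin{theorem}[Induced subgraphs]\label{thm:vertex}
Fix $0<\eps<1/2$. Let $\cF$ be any family of graphs on $n$ labelled vertices with maximum degree at most $n^{1/2-\eps}$. Then $O(n^{1-\eps/2}+\log|\cF|/\log n)$ non-adaptive $\CC$-queries identify any given $G\in\cF$ with probability $1-O(1/n)$.
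\end{theorem}

For example, a hidden copy of a known graph of such degree is found with $O(n)$ queries, although it may have $m=\Theta(n^{3/2-\eps})$ edges. The algorithm of \cite{BMSX25} has the bound $O(m)$ here. The exponent $1/2$ cannot be increased.

All our bounds concern queries only. The algorithms search through $\cF$ and do not run in polynomial time, unlike those of \cite{BMSX25,CL24}.

\paragraph{Paper Overview.}
Section~\ref{sec:prelim} collects notation and a weighing subroutine. Section~\ref{sec:adaptive} proves Theorem~\ref{thm:main}, and Section~\ref{sec:classes} derives its applications. Section~\ref{sec:vertex} proves Theorem~\ref{thm:vertex}. The lower bounds are in Section~\ref{sec:lower}.

\subsection{Other Related Works}

Several of our tools have earlier sources. Using coin weighing to run many Boolean tests at once is the main device of \cite{CL24}. Our weighing lemma combines the random weighings of Erd\H{o}s and R\'enyi \cite{ER63} with the halving method. Contracting a random number of random sets is a matroid version of the pinning argument of Montanari \cite{Mon08} and Raghavendra and Tan \cite{RT12}. Lemma~\ref{lem:bad} follows the pigeonhole argument of Szemer\'edi's cube lemma. In Section~\ref{sec:vertex}, sampling vertices so as to isolate edges comes from \cite{BMSX25}, and treating near and far pairs of graphs separately is in the spirit of \cite{CK10}.

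Harviainen and Parviainen \cite{HP25} study a stronger oracle, which returns the components of an induced subgraph themselves.

\section{Preliminaries}\label{sec:prelim}

We use standard matroid terminology. Write $r(S\mid K)=r(S\cup K)-r(K)$, and $\cl$ for closure. The \emph{corank} is the rank of the dual. A binary representation is unique up to a linear isomorphism of its span, and to \emph{learn} a binary matroid is to find one. A dictionary can be projected into this span, so the choice of ambient space does not matter.

The vector $x_e$ is the \emph{type} of $e$. A \emph{cycle} is a set of elements whose vectors sum to zero. Cycles are the disjoint unions of circuits, so the rank function determines them.

The following operations are used without comment.
\begin{itemize}
\item A rank query to a specified minor of $M$ or $M^*$ costs $O(1)$ queries to $M$.
\item A basis $B$ is found greedily with one query per element.
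\item The coordinate of $x_e$ at $v\in B$ is $r(e\mid B-v)$. So we can \emph{read} $x_e$ with $O(|B|)$ queries.
\item Whether two elements have the same type is decided with three queries.
\end{itemize}

Fix a graph-like class $\cM$. Constants may depend on $\kappa$.

\begin{lemma}\label{lem:props}
There are constants $c$ and $d_0\ge2$ such that every $N\in\cM$ of rank $r$ has these properties.
\begin{enumerate}
\item[(a)] It has at most $(\kappa r+1)^2$ types.
\item[(b)] If $r\ge2$, its elements are covered by $c$ sets of rank at most $r/2$.
\item[(c)] For each integer $h\ge1$, any set of more than $2(\kappa r+1)^{1+1/h}$ elements contains a circuit of size at most $2h$.
\item[(d)] Its types contain no affine subspace of dimension $d_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be a dictionary of size at most $\kappa r$. View each element as an edge on $V\cup\{0\}$ whose ends sum to its type. This gives (a).

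For (b) with $r\ge4$, split $V$ into at most $8\kappa$ parts of size at most $r/4$. Each element is spanned by two parts. For $r\in\{2,3\}$, use the at most eight types as the sets.

For (c), a multigraph with $\nu$ vertices and more than $\nu^{1+1/h}+\nu$ edges has a cycle of length at most $2h$, by the Moore bound. The vectors on that cycle sum to zero.

An affine subspace of dimension $d$ has $2^d$ types and rank at most $d+1$. Applying (a) to this restriction bounds $d$, which gives (d).
\end{proof}

\subsection{Useful Subroutines}

Let the hidden object $M$ lie in a known finite set $\cF$. A \emph{batch} is a known map $z$ from $\cF$ to Boolean vectors such that, for any index set $I$, the sum $\sum_{i\in I}z_i(M)$ can be obtained with $O(1)$ queries.

\begin{lemma}[Weighing]\label{lem:weigh}
Let $b\ge2$. For any adaptively chosen sequence of $m$ batches of length at most $b$, all the vectors $z(M)$ can be found with $O(m\sqrt b+\log|\cF|/\log b)$ queries.
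\end{lemma}
\begin{proof}
The claim is trivial for bounded $b$, so let $b$ be large and put $t=\lceil\sqrt b\rceil$. We maintain a set $\cH\ni M$ of candidates across all the batches, starting from $\cF$.

Consider the current batch $z$. Let $y$ be a vector with entries in $\{-1,0,1\}$, of which $D\ge1$ are nonzero. For a uniformly random $I$, the probability that $\sum_{i\in I}y_i=0$ is at most $\min(1/2,D^{-1/2})$, since it is a binomial point probability. Choose $t$ such sets independently.
\begin{itemize}
\item With probability at least $1-(2b+1)^{b^{1/4}}2^{-t}\ge2/3$, they separate all distinct vectors at Hamming distance at most $b^{1/4}$.
\item In expectation, at most $b^{-t/8}|\cH|^2$ ordered pairs of candidates have vectors at larger distance and agree on all $t$ sums.
\end{itemize}
So there are $t$ sets for which at most $2b^{-t/8}|\cH|^2$ ordered pairs have different vectors but equal sums.

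Query these sets, and let $\cH'$ be the candidates consistent with the answers. Guess the most frequent vector in $\cH'$. Check the guess by querying the sum over its ones and the sum over its zeros. If it is right, move to the next batch.

Otherwise delete the candidates with that vector, leaving $\cH''$. Since the deleted vector was the most frequent, each member of $\cH'$ has a different vector from at least $|\cH''|$ others. Hence $|\cH''|^2\le2b^{-t/8}|\cH|^2$. Replace $\cH$ by $\cH''$ and try again.

Each attempt costs $O(t)$ queries. There are $m$ successful attempts and $O(\log|\cF|/(t\log b))$ failed ones.
\end{proof}

We may also apply the lemma to a single batch of length $b'\le b$, with all Boolean vectors as candidates. The cost is then $O(\sqrt b+b'/\log b)$.

\section{Adaptive Algorithm}\label{sec:adaptive}

\subsection{Technical Overview for the Adaptive Algorithm}

Lemma~\ref{lem:weigh} needs sums of tests, whereas rank is only submodular. Our key subroutine shows that, after a small random set $F$ has been contracted, rank is additive on most small groups of tests. This lets us run the tests in $M/F$ at the optimal rate. What remains is to choose good tests and to undo the contraction.

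\paragraph{Large rank.}
We contract most of a basis and learn the resulting minor recursively. Almost all of its elements can be eliminated using circuits of constant size. Each of these circuits extends to a cycle of $M$ with few additional elements, and we find those elements by group testing. This takes more than $n$ Boolean tests, but Lemma~\ref{lem:weigh} charges mainly for the information in their answers. Contracting $F$ hides only a few coordinates, and recovering them is a problem of small rank.

\paragraph{Small rank.}
At rank $r$ a query yields only $O(\log r)$ bits. Repeatedly reducing the rank from $r$ to $r^{1-\Omega(1)}$ would therefore cost $n\log\log r$ queries. To avoid this loss, we first sort the elements by how frequent their types are. We then find each type modulo a subspace of much smaller dimension. In most cosets of this subspace, the largest affine subspace formed by the types has lost a dimension. By Lemma~\ref{lem:props}(d), this can happen only a constant number of times.

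\subsection{A Key Subroutine}

\begin{lemma}[Parallel tests]\label{lem:parallel}
Let $N$ be a specified minor of $M$ or $M^*$, where $M\in\cF$. Let $Q_1,\dots,Q_m$ be sets of rank at most $k$ in $N$, where $k\ge1$. Let $K_1,\dots,K_T$ be arbitrary sets, and let $b\ge2$ be an integer. There is a procedure that first chooses a union $F$ of fewer than $kb^3$ of the $Q_i$. For each pair $(i,j)$, it then answers up to $L$ adaptively chosen tests of the form
\[r(e\mid D\cup K_j\cup F)\in\{0,1\},\qquad D\cup\{e\}\subseteq Q_i.\]
It makes no errors, and its expected number of queries is
\[O\left(TL\Big(\frac m{\sqrt b}+b^2\Big)+\frac{\min\{TLm,\ \log|\cF|\}}{\log b}\right).\]
\end{lemma}
\begin{proof}
If $m<b^2$, take $F=\emptyset$ and perform the tests one at a time. Otherwise let $q=kb^3$, and choose $\tau$ uniformly from $\{0,\dots,q-1\}$. Let $F$ be the union of $\tau$ sets drawn independently and uniformly from the list $Q_1,\dots,Q_m$. Independently, partition $[m]$ at random into $\lceil m/b\rceil$ blocks of size at most $b$. Call a block $I$ \emph{skew for $j$} if
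\[r\Big(\bigcup_{i\in I}Q_i\ \Big|\ K_j\cup F\Big)=\sum_{i\in I}r(Q_i\mid K_j\cup F).\]

Fix $j$. Let $g(u)$ be the expected rank of a random $Q_i$ over the union of $K_j$ and $u$ further independent random sets. Then $0\le g\le k$. Suppose for the moment that the $b'\le b$ indices of a block are drawn independently. The right side above exceeds the left by a nonnegative integer. By the chain rule and telescoping, its expectation is
\[\sum_{a=0}^{b'-1}\frac1q\sum_{u=0}^{q-1}\big(g(u)-g(u+a)\big)\le\frac{b^2k}{q}=\frac1b.\]
Independent indices are distinct with probability at least $1/2$. So an actual block fails to be skew with probability at most $2/b$.

Skewness says that the spans of the $Q_i$, $i\in I$, form a direct sum modulo $\spn(K_j\cup F)$. It can be checked with $O(\log b)$ queries. Number the members of $I$, split them in two according to each binary digit, and check that rank is additive across each split. These checks are clearly necessary. They are sufficient because a linear relation among the spans can be restricted to one side of each split in turn, until a single term remains.

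In a block that is not skew, perform the tests one at a time. The expected cost of this is $O(L)$ per block and per $j$. In a skew block, let $(D_i,e_i)$ be the current test for $Q_i$. For every $I'\subseteq I$,
\[\sum_{i\in I'}r(e_i\mid D_i\cup K_j\cup F)=r\Big(\bigcup_{i\in I'}(D_i+e_i)\cup K_j\cup F\Big)-r\Big(\bigcup_{i\in I'}D_i\cup K_j\cup F\Big).\]
Each test also has a Boolean value on every candidate in $\cF$, so the current tests of the block form a batch. There are at most $TL\lceil m/b\rceil$ batches. Apply Lemma~\ref{lem:weigh} either to all of them together or to each one separately.
\end{proof}

\subsection{Matroids of Small Rank}

\begin{lemma}[Small rank]\label{lem:small}
There is a constant $C\ge1$ such that any $N\in\cM$ with $m$ elements and rank at most $\rho$, where $\rho\ge2$, can be learned without error using $O(m+\rho^C\log(2m))$ queries in expectation.
\end{lemma}

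Throughout this subsection we fix $N$ and a basis for it. Let $P=(\kappa\rho+1)^2$, which bounds the number of types. We use only the term $TLm$ of the minimum in Lemma~\ref{lem:parallel}.

\begin{lemma}[Finding cosets]\label{lem:coset}
Fix $0<\gamma<1$, and let $t$ be sufficiently large in terms of $\gamma$. Let $Y$ be a set of rank at most $2t^2$, and let $S\subseteq Y$ consist of elements already read. With $O(|Y|)+(\rho t)^{O(1)}$ expected queries, we can find a subspace $W$ of dimension at most $t^\gamma$, spanned by elements of $N$, and for each $e\in Y$ either find $x_e+W$ or discard $e$. Elements of equal type are treated alike, and no element whose type occurs in $S$ is discarded.
\end{lemma}
\begin{proof}
Put $f=\lfloor t^{\gamma/3}\rfloor$ and $b=\lfloor(f/4)^{1/3}\rfloor$. Then $\log b=\Theta(\log t)$.

\emph{Phase 1: groups of rank at most $f$.}
We maintain groups of rank at most $R$, starting with the single group $Y$ and $R=2t^2$. While $R>f$, treat each group $G$ as follows.

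By Lemma~\ref{lem:props}(b), cover the known set $G\cap S$ by sets $K_1,\dots,K_c$ of rank at most $R/2$. Apply Lemma~\ref{lem:parallel} to the singletons of $G$ to test whether $e\in\cl(K_j\cup F)$, for each $e$ and $j$. Put $e$ into a new group indexed by the first such $j$, and discard $e$ if there is none. The new groups have rank at most $R/2+b^3\le3R/4$.

Elements of equal type stay together, so there are at most $P$ groups. Members of $S$ are never discarded. A round costs $O(|Y|/\log b+Pb^2)$ queries, and there are $O(\log t)$ rounds.

\emph{Phase 2: all groups at once.}
For $e$ in a group $G$, let $Q_e=\{e\}\cup(G\cap S)$. Apply Lemma~\ref{lem:parallel} once to all these sets, with $k=f$, $T=1$, $K_1=\emptyset$ and $L=O(\log f)$. The resulting set $F$ has rank at most $f\cdot fb^3\le t^\gamma$. It has at most $f^2$ elements outside $S$. Read them, and let $W=\spn(F)$.

The tests for $e$ start from $D=G\cap S$. While $r(D\mid F)\ge2$, apply Lemma~\ref{lem:props}(b) in $N/F$ to cover $D$ by sets $D_1,\dots,D_c$ of at most half that rank. Find the first $j$ with $e\in\cl(D_j\cup F)$, and replace $D$ by $D\cap\cl(D_j\cup F)$. Discard $e$ if there is no such $j$.

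Once $r(D\mid F)\le1$, test whether $e\in\cl(F)$ and whether $e\in\cl(D\cup F)$. Discard $e$ if both tests fail. Otherwise $x_e+W$ is determined, since the field is $\mathbb F_2$. A member of $S$ with the same type as $e$ stays in $D$ throughout, so in its presence $e$ is not discarded.

As $L=O(\log b)$, this phase costs $O(|Y|)+(\rho t)^{O(1)}$ queries.
\end{proof}

Call a set of elements \emph{$d$-free} if its types contain no affine subspace of dimension $d$. Every set is $d_0$-free, and a nonempty $1$-free set has a single type.

\begin{lemma}[Few bad cosets]\label{lem:bad}
Let $2\le d\le d_0$ and let $Y$ be $d$-free. Let $W$ be a subspace of dimension at most $f$, where $f\ge1$. Call a coset of $W$ \emph{bad} if the elements of $Y$ in it are not $(d-1)$-free. Then the bad cosets contain at most $(2f)^{C'}$ types, for a constant $C'\ge1$.
\end{lemma}
\begin{proof}
In each bad coset choose an affine subspace $x_u+U_u$ of types of $Y$, where $u\in Y$ and $U_u\subseteq W$ has dimension $d-1$. The subspaces $U_u$ are distinct, because two disjoint translates of one of them would form an affine subspace of dimension $d$.

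Let $I$ be a maximal set of the chosen elements $u$ that is independent modulo $W$. Contracting $I$ is injective on $W$, and it maps $x_u+U_u$ to $U_u$ for each $u\in I$. So the nonzero vectors of $\bigcup_{u\in I}U_u$ are types of a restriction of $N/I$ of rank at most $f$. By Lemma~\ref{lem:props}(a), there are at most $(\kappa f+1)^2$ of them.

Each $U_u$ is spanned by $d-1$ of these vectors, so $|I|\le(\kappa f+1)^{2(d-1)}$. By maximality of $I$, all bad cosets lie in $W+\spn(I)$. A second use of Lemma~\ref{lem:props}(a) bounds their number of types by $(\kappa(f+|I|)+1)^2$.
\end{proof}

\begin{lemma}[Splitting]\label{lem:split}
Fix $\eta>0$. With $O(|Y|)+\rho^{O(1)}$ expected queries, we can discard some elements of a nonempty set $Y$ and divide the rest into groups, treating elements of equal type alike. If $Y$ is $d$-free, with $2\le d\le d_0$, then in expectation at most $\eta|Y|$ elements are discarded or lie in a group that is not $(d-1)$-free.
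\end{lemma}
\begin{proof}
Let $\gamma=1/(8C')$. Let $t_0$ be a large constant integer and put $t_{j+1}=t_j^2$. Let $J$ be least with $t_J\ge2P/\eta$, so that $t_J\le\rho^{O(1)}$. Draw independent uniform elements $u_1,\dots,u_{t_J}$ of $Y$ and read them.

For each $j\le J$, apply Lemma~\ref{lem:parallel} to the singletons of $Y$ with $b=\lfloor t_j^{1/3}\rfloor$, to determine
\[\Phi_j=Y\cap\cl\big(\{u_1,\dots,u_{t_j}\}\cup F_j\big).\]
Here $F_j$ is the set chosen by the lemma, so $\Phi_j$ has rank at most $2t_j$. Since $\sum_j1/\log t_j=O(1)$, the total cost is $O(|Y|)+\rho^{O(1)}$. Let $Y_j=\Phi_j\setminus\bigcup_{i<j}\Phi_i$, and discard the elements that lie in no $Y_j$.

The set $Y_0$ has $O(1)$ types. Sort it into types by direct comparisons, and make each type a group. For $j\ge1$, apply Lemma~\ref{lem:coset} to $Y_j$, with $t=t_{j-1}$ and with the sampled elements in $Y_j$ as $S$. Use the cosets as groups. The $Y_j$ are disjoint, so the cost is again $O(|Y|)+\rho^{O(1)}$.

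It remains to bound the loss. The \emph{frequency} of a type is the fraction of $Y$ that has it. An element is discarded only if its type was never sampled. Since $p(1-p)^{t_J}\le1/t_J$ for $0\le p\le1$, the expected total frequency of such types is at most $P/t_J\le\eta/2$.

Now fix $j\ge1$ and put $t=t_{j-1}$. By Lemma~\ref{lem:bad}, the groups in $Y_j$ that are not $(d-1)$-free contain at most $(2t^\gamma)^{C'}\le t^{1/4}$ types. Those of frequency at most $t^{-1/2}$ contribute at most $t^{-1/4}$. A type in $Y_j$ is missed by $u_1,\dots,u_t$, so the types of larger frequency contribute at most $e^{-\sqrt t}$ in expectation. For large $t_0$, these bounds sum over $j$ to at most $\eta/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Apply Lemma~\ref{lem:split} with $\eta=1/(2d_0)$ to the set of elements not yet learned. Apply it again to each resulting group, and so on, for $d_0-1$ levels in all. Each level has at most $P$ groups. In expectation, at least half of the elements end in $1$-free groups.

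Read one element from each final group, and compare all the other members with it. This determines the type of every element in a $1$-free group, and it never assigns a wrong type.

Repeat on the remaining elements. Their expected number halves in each round, so the expected number of rounds is $O(\log(2m))$. A round on $m'$ elements costs $O(m')+\rho^{O(1)}$ expected queries.
\end{proof}

\subsection{Details of the Adaptive Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ is large. Put
\[\Lambda=n+\frac{\log|\cF|}{\log n},\qquad\beta=\frac1{2C},\qquad\delta=\frac\beta{40}.\]
Let $\mathsf P(a)$ be the statement that every specified minor of $M$ or $M^*$ of rank at most $n^a$ can be learned without error using $O(\Lambda)$ expected queries. By duality, $\mathsf P(a)$ also covers minors of corank at most $n^a$.

Lemma~\ref{lem:small} gives $\mathsf P(\beta)$. We show that $\mathsf P(a)$ implies $\mathsf P(a+\delta/2)$ for $\beta\le a\le1$. A constant number of these steps gives $\mathsf P(1)$, which is the theorem.

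Let $N$ have rank at most $n^{a+\delta/2}$. Find a basis $B$, and use it for coordinates.

\paragraph{Step 1: learn a random contraction.}
Put each member of $B$ into $X$ independently with probability $n^{-\delta}$, and let $Z=B\setminus X$. Restart if $|X|>2n^{a-\delta/2}$. This happens with probability at most $1/2$. Otherwise, use $\mathsf P(a)$ to learn $N_0=N/Z$, which has rank $|X|$.

\paragraph{Step 2: eliminate elements using short circuits.}
Let $h=\lceil4/\delta\rceil$ and $s=2h$. Then $2(\kappa|X|+1)^{1+1/h}\le n^a$. So by Lemma~\ref{lem:props}(c), any set of more than $n^a$ elements of $N_0$ contains a circuit of size at most $s$.

While more than $n^a$ elements of $N_0$ remain, choose such a circuit $C_i$ among them and remove one element $e_i\in C_i$. This uses no queries. Let $R$ be the set left at the end. The restriction $N|(R\cup Z)$ has corank at most $|R|\le n^a$. Learn it using $\mathsf P(a)$.

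For each $i$ there is a unique set $U_i\subseteq Z$ such that $C_i\cup U_i$ is a cycle of $N$. Once the $U_i$ are known, these cycles give the vectors $x_{e_i}$, in reverse order of removal. So it remains to find the $U_i$.

Put $w=\lceil n^{2\delta}\rceil$. We claim that, except with probability $o(1)$, every $U_i$ has size at most $w$. For a set $A$ of at most $s$ elements outside $B$, let $U(A)\subseteq B$ be the support of $\sum_{e\in A}x_e$. If $|U(A)|>w$, the Chernoff bound gives
\[\Pr\big[|U(A)\cap X|\le s\big]\le e^{-n^\delta/8}.\]
Take a union bound over the at most $(n+1)^s$ sets $A$. For $A=C_i\setminus B$ we have $U(A)=(C_i\cap X)\cup U_i$, and this set meets $X$ in at most $s$ elements. The claim follows.

\paragraph{Step 3: run group tests modulo a small set.}
Choose $Z_1,\dots,Z_T\subseteq Z$ with the following property. For every $U\subseteq Z$ of size at most $w$ and every $v\in Z\setminus U$, some $Z_j$ contains $v$ and is disjoint from $U$. Random sets of density $1/(w+1)$ give such a disjunct family with $T=O(w^2\log n)$. In particular $T\le n^{5\delta}$.

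Apply Lemma~\ref{lem:parallel} in $N$ with
\[Q_i=C_i,\quad k=s,\quad K_j=Z\setminus Z_j,\quad b=\lceil n^{10\delta}\rceil,\quad L=s2^s.\]
The expected cost is $O(n+n^{25\delta}+\log|\cF|/\log n)=O(\Lambda)$, and $|F|=O(n^{30\delta})$.

The $L$ tests give the whole function $r(\,\cdot\mid K_j\cup F)$ on $C_i$. This is the rank function of a binary matroid, so it tells us whether
\[\sum_{e\in C_i}x_e\in\spn(K_j\cup F).\]
Call $(i,j)$ a \emph{hit} if this holds. Define
\[W_j=\spn(K_j\cup F)\cap\spn(Z_j).\]
Since $K_j$ and $Z_j$ are disjoint parts of a basis, $\dim W_j\le|F|$. Since $\sum_{e\in C_i}x_e$ is the indicator vector of $U_i$,
\begin{equation}\label{eq:hit}
(i,j)\text{ is a hit}\iff\text{the indicator vector of }U_i\cap Z_j\text{ lies in }W_j.
\end{equation}

\paragraph{Step 4: recover the hidden coordinates.}
The restriction $N|(B\cup F)$ has corank at most $|F|\le n^\beta$. Learn it using $\mathsf P(\beta)$, and compute the spaces $W_j$.

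Let $X^*\subseteq Z$ be the union of the supports of all vectors of weight at most $w$ in $W_1,\dots,W_T$. Within $W_j$, these vectors are spanned by at most $|F|$ of them. Therefore
\[|X^*|\le Tw|F|=O(n^{37\delta}),\]
which is at most $n^\beta$. Learn $N/(B\setminus X^*)$ using $\mathsf P(\beta)$. This gives the $X^*$-coordinates of all elements, and hence $U_i\cap X^*$ for every $i$.

\paragraph{Step 5: decode and verify.}
Let $\widehat U_i$ agree with $U_i$ on $X^*$. Put $v\in Z\setminus X^*$ into $\widehat U_i$ exactly when there is no hit $(i,j)$ with $v\in Z_j$.

If $|U_i|\le w$, then $\widehat U_i=U_i$. To see this, take $v\in Z\setminus X^*$.
\begin{itemize}
\item If $v\notin U_i$, some $Z_j$ contains $v$ and misses $U_i$. By \eqref{eq:hit}, $(i,j)$ is a hit.
\item If $v\in U_i$, a hit with $v\in Z_j$ would give a vector of weight at most $w$ in $W_j$ whose support contains $v$. This contradicts $v\notin X^*$.
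\end{itemize}

Finally, check for each $i$ that $|\widehat U_i|\le w$ and that $C_i\cup\widehat U_i$ is dependent. Restart if a check fails. Since $C_i$ is a circuit of $N/Z$ and $Z$ is independent, the only nonempty cycle in $C_i\cup Z$ is $C_i\cup U_i$. So a successful check implies $U_i\subseteq\widehat U_i$. Then $|U_i|\le w$, and the decoding is correct.

Each attempt uses $O(\Lambda)$ expected queries and succeeds with probability at least $1/2-o(1)$. Attempts are independent, so $\mathsf P(a+\delta/2)$ follows.
\end{proof}

\section{Graph-Like Classes and Applications}\label{sec:classes}

A matroid of rank $r$ is \emph{vertically $k$-connected} if it has no partition into two sets of ranks $r_1,r_2<r$ with $r_1+r_2-r<k-1$.

\begin{lemma}\label{lem:connect}
Let a class of binary matroids be closed under isomorphism, minors and duality. Suppose that, for some $k$ and $\kappa_0$, every simple vertically $k$-connected member of rank $r$ has a dictionary of size at most $\kappa_0r$. Then the class is graph-like.
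\end{lemma}
\begin{proof}
It suffices to treat simple members. Those of rank at most $k$ have dictionaries of size at most $2^k$. Put $\kappa=\max\{2^{k+1},\lceil\kappa_0(k+1)\rceil\}$. We prove by induction that for rank $r>k$, size $\kappa(r-k)$ suffices.

This holds for vertically $k$-connected members, since $r\le(k+1)(r-k)$. Any other member splits into two restrictions of ranks $r_1,r_2\le r-1$ with $r_1+r_2\le r+k$. Take the union of their dictionaries. According to whether two, one or neither of the $r_i$ exceed $k$, its size is at most
\[\kappa(r_1+r_2-2k),\qquad 2^k+\kappa(r-1-k),\qquad\text{or}\qquad2^{k+1}.\]
Each of these is at most $\kappa(r-k)$.
\end{proof}

We use Seymour's decomposition theorem \cite{Sey80}: a regular matroid that is not graphic, cographic or $R_{10}$ is a $j$-sum of two smaller regular matroids, for some $j\in\{1,2,3\}$. The two summands share $0$, $1$ or $3$ new elements, respectively. Their other elements partition the matroid into two sets of size at least $2^{j-1}$, whose ranks sum to at most $r+j-1$.

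\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:regular}]
Regular matroids are closed under minors and duality. In a simple binary matroid, a set of size at least $2^{j-1}$ has rank at least $j$. So neither side of the partition given by a $j$-sum is spanning. Hence a simple vertically $4$-connected regular matroid is graphic, cographic or $R_{10}$.

A graphic matroid of rank $r$ has a dictionary of size $r$: take a connected graph for it, and use all its vertices but one. A simple cographic matroid has at most $3r$ elements, and $R_{10}$ has ten, so the elements themselves serve as a dictionary. By Lemma~\ref{lem:connect}, the class is graph-like.

It remains to show that there are $2^{O(n\log n)}$ regular matroids on $n$ labelled elements. Decompose until every piece is graphic, cographic, $R_{10}$, or has at most seven elements. Splitting a piece of size $m\ge8$ gives sizes $m_1,m_2\le m-1$ with $m_1+m_2\le m+6$. By induction, there are at most $\max(1,n-6)$ final pieces, and their total size is at most $7n$. The pieces and their labels can be described with $O(\log n)$ bits per element. They determine the matroid: its cycles are those symmetric differences of cycles of the pieces that avoid all new elements. Now apply Theorem~\ref{thm:main}.
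\end{proof}

\paragraph{Other classes.}
For each $t$, binary matroids of rank $r$ with no $M(K_t)$-minor have $O(r)$ nonzero types \cite{GW03}. So the binary matroids with neither $M(K_t)$ nor its dual as a minor form a graph-like class.

The binary case of Hypothesis~4.4 in \cite{GvZ17} is the following statement.
\begin{quote}
For every proper minor-closed class of binary matroids there are $k,t$ such that each vertically $k$-connected member with an $M(K_t)$-minor is represented by a matrix $A+A'$, where $A$ represents a graphic matroid and $A'$ has rank at most $t$.
\end{quote}

\begin{corollary}\label{cor:conditional}
Assume this hypothesis. Then the bound of Theorem~\ref{thm:main} holds for every proper minor-closed class of binary matroids.
\end{corollary}
\begin{proof}
If the class omits $N$, enlarge it to the class of all binary matroids with no $N\oplus N^*$ minor. This class is proper and closed under duality. Consider a vertically $k$-connected member of rank $r\ge1$. If it has no $M(K_t)$-minor, it has $O(r)$ types by \cite{GW03}. Otherwise it is represented by $A+A'$, and $A$ has a dictionary $V$ of size at most $r+t$. The sum of $V\cup\{0\}$ and the column space of $A'$ is then a dictionary of size at most $2^t(r+t+1)$. Apply Lemma~\ref{lem:connect}.
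\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:recognize}]
Run the algorithm of Theorem~\ref{thm:regular}, stopping after three times its expected query bound. Reject unless it returns a graphic matroid. If it does, let $G$ be a connected graph for that matroid. Following Seymour \cite{Sey81}, use $O(n)$ queries to check that
\begin{itemize}
\item $r(E)=|V(G)|-1$, and
\item $e\notin\cl(E(G-v))$ for every vertex $v$ and every non-loop edge $e$ at $v$.
\end{itemize}
Accept if all checks pass. A graphic input is accepted with probability at least $2/3$.

Conversely, suppose the checks pass. Removing leaves one at a time shows that every forest of $G$ is independent. Let $U$ be the vertex set of a cycle of $G$. Add the other vertices to $U$ one at a time, keeping the induced subgraph connected. Each addition raises the rank of its edge set by at least one. Hence $r(E(G[U]))\le|U|-1$, and the cycle is dependent. So the input is the cycle matroid of $G$.
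\end{proof}

\section{Non-Adaptive Algorithm for Induced Subgraphs}\label{sec:vertex}

Here $\CC_G(S)$ denotes the number of components of $G[S]$.

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Let $n$ be large. Put $\Delta=n^{1/2-\eps}$ and $p=n^{-1/2+\eps/2}$, so that $p\Delta=n^{-\eps/2}$. To generate a query $S$, first sample each vertex into $S_0$ with probability $p$, and then keep each member of $S_0$ with probability $1/2$. Make $T$ independent queries, and output any member of $\cF$ consistent with the answers.

Fix $G'\in\cF$ that differs from $G$ on $D\ge1$ pairs, and put $\mu=Dp^2$. Call a differing pair \emph{exposed} if it forms a component of $(G\cup G')[S_0]$. Let $Y$ be the number of exposed pairs.

Condition on $S_0$. An exposed pair contributes a fixed sign $\pm1$ to $\CC_G(S)-\CC_{G'}(S)$ if both of its vertices are kept, and contributes $0$ otherwise. Its contribution is independent of those of the other components. At least half of the exposed pairs have the same sign. So for $Y\ge1$, the binomial point probability bound gives
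\[\Pr[\CC_G(S)=\CC_{G'}(S)\mid S_0]\le\min\{3/4,\ O(Y^{-1/2})\}.\]

The ends of a pair have at most $4\Delta$ neighbours in $G\cup G'$. Hence $\mu(1-4p\Delta)\le\EX Y\le\mu$. Exposed pairs are disjoint, so $\EX[Y(Y-1)]\le\mu^2$. It follows that $\mathrm{Var}\,Y\le\mu+8p\Delta\mu^2$. By Chebyshev's inequality and the second moment method,
\[\Pr[Y<\mu/2]=O(1/\mu+p\Delta),\qquad\Pr[Y\ge1]=\Omega(\min\{1,\mu\}).\]

If $\mu\ge n^{\eps/4}$, one query fails to separate $G'$ from $G$ with probability $O(n^{-\eps/8})$. For a large enough $T=O(1+\log|\cF|/\log n)$, a union bound over $\cF$ eliminates all such $G'$ with probability $1-O(1/n)$.

If $\mu<n^{\eps/4}$, one query separates them with probability $\Omega(\mu n^{-\eps/4})=\Omega(Dn^{-1+3\eps/4})$. For $T\ge n^{1-\eps/2}$, the graph $G'$ survives with probability $\exp(-\Omega(Dn^{\eps/4}))$. At most $n^{2D}$ graphs differ from $G$ on $D$ pairs. Summing over $D$ completes the proof.
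\end{proof}

\section{Lower Bounds}\label{sec:lower}

Suppose each query has at most $a$ possible answers on a family $\cF$ with $|\cF|\ge4$. Then identification with probability $2/3$ takes $\Omega(\log|\cF|/\log a)$ expected queries. Indeed, stop the algorithm after six times its expected query bound, and fix its randomness so that it is correct on half of $\cF$. The resulting decision tree has at least $|\cF|/2$ leaves. This has three consequences.

\begin{itemize}
\item Taking $a=n+1$ shows that the term $\log|\cF|/\log n$ in Theorems~\ref{thm:main} and~\ref{thm:vertex} is necessary for every family.
\item There are $2^n$ matroids of rank at most one. All are graphic, and here $a=2$. This proves the lower bound in Theorem~\ref{thm:regular}.
\item Let $\cF$ consist of all binary matroids of rank at most $k=\lfloor\log_2n\rfloor$. Then $2^{k(n-k)}\le|\cF|\le2^{kn}$ and $a=k+1$. So $\Omega(n\log n/\log\log n)$ queries are needed, although $n+\log|\cF|/\log n=O(n)$. Theorem~\ref{thm:main} therefore fails for the class of all binary matroids.
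\end{itemize}

The degree bound in Theorem~\ref{thm:vertex} is sharp in the exponent, by an example from \cite{BMSX25}. Take a fixed clique on $\Delta$ vertices with one unknown edge removed, and leave the other vertices isolated. This family has $\log|\cF|=O(\log n)$. A $\CC$-query is informative only if it meets the clique in exactly two vertices, so $\Omega(\Delta^2)$ queries are needed. For $\Delta=n^{1/2+\eps}$ this is superlinear.

\section{Conclusion and Open Questions}

Component counts on sets of edges can be used at the information-theoretic rate, as can rank queries to regular matroids and to other graph-like classes. The extension to every proper minor-closed binary class rests on a structural hypothesis, of which we use only one consequence.

\begin{question}[Dictionaries]
Is there a short direct proof that every binary matroid of rank $r$ excluding a fixed binary minor has a dictionary of size $O(r)$? This would make Corollary~\ref{cor:conditional} unconditional.
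\end{question}

\begin{question}[Efficiency]
Can graphic matroids be learned with $O(n)$ rank queries deterministically, or in polynomial time?
\end{question}

\end{document}
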